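# The orbit structure of nut graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bašić, Fowler and Pisanski proved that a nut graph has more edge orbits than vertex orbits. We strengthen this to a complete combinatorial characterisation of the quotients of nut graphs by their automorphism groups. We deduce a stronger inequality and describe every quotient for which the original inequality is an equality. We also determine all possible numbers of vertex, edge and arc orbits, which solves a problem of Bašić and Damnjanović. Every possible triple is attained by regular nut graphs.

## 1. Introduction

A *nut graph* is a finite simple graph with at least two vertices whose adjacency matrix has a kernel spanned by one nowhere-zero vector. Write $o_v,o_e,o_a$ for the numbers of orbits of $\operatorname{Aut}G$ on vertices, edges and arcs.

### Known results

Bašić, Fowler and Pisanski [1] proved that every nut graph satisfies
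$$o_e\ge o_v+1. \tag{1}$$
They showed that every pair $(o_v,o_e)$ allowed by (1) occurs when $o_v$ is even. Bašić and Damnjanović [2] removed the parity restriction. For $o_v\ge2$, the graphs used in these two existence proofs are irregular. The possible pairs $(o_v,o_a)$ were left as an open problem in [2, Section 5]. Rozman and Šparl [3] studied the equality case $(o_v,o_e)=(2,3)$ and constructed examples of many orders. We do not consider the problem of prescribing the order.

### New results

By [2], any improvement of (1) must involve more than the two numbers $o_v,o_e$. We determine exactly how the orbits can be arranged.

A *pregraph* $Q=(V,E)$ is a finite multigraph with three kinds of edges: *links*, which have two distinct ends, and *loops* and *semi-edges*, which have one end. For $\Gamma\le\operatorname{Aut}G$, the *quotient* $G/\Gamma$ has a vertex for each vertex orbit and an edge for each edge orbit. An edge orbit joining two vertex orbits is a link. An edge orbit inside one vertex orbit is a semi-edge if its edges can be reversed by elements of $\Gamma$, and a loop otherwise.

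Loops and semi-edges both count as cycles of length one. In particular, a vertex carrying either belongs to no independent set, and a pregraph containing either is not bipartite. We write $N(S)$ for the set of neighbours of $S\subseteq V$.

Call $Q$ an *inflated triangle* if $V$ is the disjoint union of six independent sets $A_1,B_1,A_2,B_2,A_3,B_3$ with
$$|A_i|=|B_i|+1,\qquad N(B_i)\subseteq A_i\qquad(i=1,2,3).$$
The $B_i$ may be empty. Every odd cycle of length at least three is an inflated triangle.

**Theorem A.** For a pregraph $Q=(V,E)$, the following are equivalent.

(a) There are infinitely many nut graphs $G$ with $G/\operatorname{Aut}G\cong Q$.

(b) There are a nut graph $G$ and a subgroup $\Gamma\le\operatorname{Aut}G$ with $G/\Gamma\cong Q$.

(c) Either $|V|=1$ and $|E|\ge2$, or $|V|\ge2$ and the following hold:

- (C1) $Q$ is connected;
- (C2) $|N(S)|>|S|$ for every nonempty independent set $S$;
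- (C3) $Q$ is not an inflated triangle.

For example, take a hexagon $123456$ and join a new vertex $7$ to $1,3,4,6$. This graph has 7 vertices and 10 edges, so (1) does not exclude it as a quotient. However, the pairs $(\{1,3\},\{2\})$, $(\{4,6\},\{5\})$, $(\{7\},\emptyset)$ make it an inflated triangle. It is therefore not a quotient of a nut graph, even after adding parallel edges.

Following [1], the *type* of an edge is the unordered pair of (possibly equal) vertex orbits containing its ends. One type may contain many edge orbits. Let $\tau$ be the number of types that occur.

**Theorem B.** Every nut graph that is not vertex-transitive satisfies
$$o_e\ \ge\ \tau\ \ge\ o_v+1.$$
An arbitrary nut graph $G$ has $o_e=o_v+1$ if and only if $G/\operatorname{Aut}G$ is a *barbell*, that is, two odd cycles which share exactly one vertex or are disjoint and joined by a path. Every barbell occurs for infinitely many nut graphs.

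**Theorem C.** Let $r\ge1$. A nut graph with $(o_v,o_e,o_a)=(r,k,a)$ exists if and only if
$$k\ge r+1\qquad\text{and}\qquad k+r-1\le a\le 2k.$$
Each such triple is attained by infinitely many regular nut graphs. In particular, $(o_v,o_a)=(r,a)$ is attainable if and only if $a\ge2r$.

Section 2 shows that a quotient of a nut graph supports a weighted analogue of a nut graph. Section 3 characterises the pregraphs with this property. Sections 4 and 5 lift suitable weightings back to simple graphs while controlling both the kernel and the full automorphism group.

## 2. Nut weightings

Weights are real unless stated otherwise, and they may be zero. For a weighting $w=(w_e)_{e\in E}$, let $M(w)$ be the symmetric $V\times V$ matrix whose $(u,v)$ entry is the sum of $w_e$ over the edges with end set $\{u,v\}$. Call $w$ a *nut weighting* if $\ker M(w)$ is spanned by a nowhere-zero vector.

Let $f(w)=\det M(w)$. Let $f_v(w)$ be the minor obtained by deleting row and column $v$, with $f_v=1$ if $|V|=1$. Put
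$$K(Q)=\{w:M(w)\mathbf 1=0\},$$
and let $b(Q)$ be the number of bipartite components of $Q$, including isolated vertices.

For a nowhere-zero vector $x$, define $(x\cdot w)_e=x_ux_vw_e$, where $u,v$ are the possibly equal ends of $e$. Then $M(x\cdot w)=\operatorname{diag}(x)M(w)\operatorname{diag}(x)$.

**Lemma 1.** The following hold, and (i) and (ii) also hold over $\mathbb C$.

(i) $\dim K(Q)=|E|-|V|+b(Q)$.

(ii) A weighting $w$ is a nut weighting if and only if $f(w)=0$ and $f_v(w)\ne0$ for all $v$. In that case every partial derivative of $f$ at $w$ is nonzero.

(iii) Let $w$ be a nut weighting and $e$ an edge. Every sufficiently small change of the other weights can be compensated by a small change of $w_e$ to give a nut weighting.

(iv) If a complex nut weighting exists, so does a rational one. The rational nut weightings are dense among the real ones.

*Proof.* (i) This is the standard rank formula for the unsigned incidence matrix. A dependence among the $|V|$ equations is a vector $\phi$ with $\phi_u+\phi_v=0$ for every edge with ends $u,v$. These vectors form a space of dimension $b(Q)$.

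(ii) The nullity is one exactly when $f(w)=0$ and the adjugate is nonzero. The adjugate then equals $cxx^{\mathsf T}$, where $x$ spans the kernel and $c\neq0$. Thus $f_v(w)=cx_v^2$. The derivative $\partial f/\partial w_e$ is $2cx_ux_v$ for a link and $cx_v^2$ otherwise.

(iii) Apply (ii) and the implicit function theorem.

(iv) If $w$ is a nut weighting with kernel vector $x$, then $w=x^{-1}\cdot u$ with $u=x\cdot w\in K(Q)$. The subspace $K(Q)$ is defined over $\mathbb Q$, and its nut weightings form the Zariski-open set where all $f_v$ are nonzero. This gives the first assertion. Approximating $x$ and $u$ by rational vectors gives the second. ∎

The next lemma uses the fact that automorphisms preserve the kernel vector up to sign, as in [1]. Related signed quotient matrices were used for cubic polycirculants in [4].

**Lemma 2.** If $G$ is a nut graph and $\Gamma\le\operatorname{Aut}G$, then $K(G/\Gamma)$ contains a nowhere-zero nut weighting.

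*Proof.* Let $x$ span the kernel of the adjacency matrix $A$. Every automorphism sends $x$ to $\pm x$. Hence $B=\operatorname{diag}(x)A\operatorname{diag}(x)$ is $\Gamma$-invariant, and $\ker B=\langle\mathbf1\rangle$.

Let $P$ be the matrix whose columns are the indicator vectors of the vertex orbits. Then $P^{\mathsf T}BP=M(w)$, where $w_e$ is a positive multiple of the common value of $x_ax_b$ on the edges $ab$ of the orbit $e$. So $w$ is nowhere zero. For any $y$, the vector $BPy$ is constant on orbits. Therefore $P^{\mathsf T}BPy=0$ if and only if $BPy=0$, which holds if and only if $y$ is constant. ∎

Write $|w|=(|w_e|)_{e\in E}$. Call $w$ *liftable* if it is a rational nowhere-zero nut weighting and either $w$ is positive or $M(|w|)$ is nonsingular.

**Lemma 3.** A pregraph with a nonzero nut weighting has a liftable weighting.

*Proof.* Apply Lemma 1(iii) to an edge of nonzero weight to obtain a nowhere-zero nut weighting $w$. Let $\sigma$ be its sign vector. Near $w$, taking absolute values is coordinatewise multiplication by $\sigma$.

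The pregraph is connected, since restricting a kernel vector to a component gives a kernel vector. So each vertex $v$ is incident with some edge $e$. The polynomial $u\mapsto f_v(\sigma u)$ is not identically zero, and it does not involve $u_e$. By Lemma 1(iii), an arbitrarily small perturbation of $w$ among nut weightings achieves $f_v(|w|)\neq0$.

Do this for each $v$ in turn, and then make $w$ rational using Lemma 1(iv). Now $f_v(|w|)\ne0$ for all $v$. If $f(|w|)\ne0$, then $w$ is liftable. Otherwise $|w|$ is liftable by Lemma 1(ii). ∎

## 3. Which pregraphs have a nut weighting?

**Proposition 4.** A pregraph with at least two vertices has a nut weighting if and only if it satisfies (C1)–(C3).

For simple graphs, (C2) is the condition known in matching theory as 2-bicriticality. It implies that $Q$ is not bipartite, as one sees by applying it to the larger side.

We use Rado's theorem [5] in the following form. Subspaces $L_1,\dots,L_m$ of a finite-dimensional vector space have linearly independent representatives $c_i\in L_i$ if and only if $\dim\sum_{i\in J}L_i\ge|J|$ for every set $J$ of indices.

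### Necessity

After scaling, assume that $M=M(w)$ has kernel $\langle\mathbf1\rangle$. We have already noted that (C1) holds.

Let $S$ be nonempty and independent. Then $S\ne V$, so the columns of $M$ indexed by $S$ are linearly independent. They are supported on $N(S)$ and each has sum zero. Hence $|S|\le|N(S)|-1$, which is (C2).

Suppose $Q$ is an inflated triangle, and put $t_{ij}=\mathbf1_{A_i}^{\mathsf T}M\mathbf1_{A_j}$. We have $t_{ii}=0$. The column of a vertex of $B_i$ is supported on $A_i$ and has sum zero, so it is orthogonal to every $\mathbf1_{A_j}$. The equations $\mathbf1_{A_i}^{\mathsf T}M\mathbf1=0$ therefore give
$$t_{12}+t_{13}=t_{12}+t_{23}=t_{13}+t_{23}=0,$$
so all $t_{ij}$ vanish.

The set $B=B_1\cup B_2\cup B_3$ is independent. Let $L$ be spanned by the three vectors $\mathbf1_{A_i}$ and the unit vectors at the vertices of $B$. We have shown that $ML\subseteq L^\perp$. Since $|V|=2|B|+3$, we have $\dim L=|B|+3$ and $\dim L^\perp=|B|$. So $M$ has nullity at least three, a contradiction. This proves (C3).

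### Sufficiency

We use induction on $|V|$. Note that on a single vertex the zero weighting is a nut weighting. Call a nonempty independent set $S$ *tight* if $|N(S)|=|S|+1$.

**Case 1: there is no tight set.** By Lemma 1(iv) we may work over $\mathbb C$. For nonempty $T\subseteq V$, put $b=b(Q[T])$ and $p=|N(T)\setminus T|$, and let
$$I_T=\{(w,y):\operatorname{supp}y=T,\ M(w)y=0\}.$$

Fix $y$ with support $T$. By scaling and Lemma 1(i), the equations at the vertices of $T$ impose $|T|-b$ independent conditions on the weights inside $T$. The equations at $N(T)\setminus T$ impose $p$ nontrivial conditions on pairwise disjoint sets of other weights. The remaining equations are vacuous. Thus $I_T$ is a vector bundle over $(\mathbb C^*)^T$, of total dimension $|E|+b-p$.

Let $Z_T$ be the closure of its projection to $\mathbb C^E$. A nonempty fibre over $w$ is open in $\ker M(w)$, so the generic fibre has some dimension $k_T\ge1$. Hence
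$$\dim Z_T=|E|+b-p-k_T. \tag{2}$$
The sets $Z_T$ cover $\{f=0\}$. This set contains $0$, so it has dimension at least $|E|-1$. Choose $T$ with $\dim Z_T\ge|E|-1$. By (2), $b\ge p$.

Suppose $T\ne V$. Then $b\ge p\ge1$ by connectivity. For every component of $Q[T]$, the corresponding principal minor of $M(w)$ vanishes on $Z_T$. If a bipartite component has a perfect matching, its minor is a nonzero polynomial. Two such components would give two nonzero polynomials in disjoint sets of variables vanishing on $Z_T$, forcing $\dim Z_T\le|E|-2$. So at most one bipartite component has a perfect matching.

In a bipartite component with a perfect matching, choose one side. In each other bipartite component, Hall's theorem gives a subset of the larger side with fewer neighbours in that component than elements. The union $S$ of the chosen sets is nonempty and independent, and
$$|N(S)|\le |S|-(b-1)+p\le|S|+1.$$
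This contradicts (C2) or the absence of tight sets.

Hence $T=V$. Then $b=p=0$, and (2) gives $k_V=1$. This provides a nut weighting.

**Case 2: there is a tight set.** Choose an inclusion-minimal tight set $S$, and put $R=N(S)$. Form $Q'$ from $Q-S$ by identifying $R$ to one vertex $z$, so that links inside $R$ become loops. Then $Q'$ is connected and has $|V|-2|S|$ vertices.

*Step 1: $Q'$ has a nut weighting.* This is clear if $Q'$ has one vertex. Otherwise, by induction, it suffices to check (C2) and (C3).

Let $I$ be a nonempty independent set of $Q'$. Replace it by $(I\setminus\{z\})\cup R$ if $z\in I$, replace it by $I\cup S$ if $z\in N_{Q'}(I)$, and otherwise leave it unchanged. The result is independent in $Q$, and the difference $|N(I)|-|I|$ is preserved. So $Q'$ satisfies (C2).

Suppose $Q'$ is an inflated triangle, with $z$ in one member of the pair $(A_i,B_i)$. Replace $z$ by $R$, and add $S$ to the other member of that pair. This exhibits $Q$ as an inflated triangle, a contradiction.

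Let $P$ be the $(V\setminus S)\times V(Q')$ matrix of the identification map. For a weighting $u$ of $Q-S$, the matrix $P^{\mathsf T}M(u)P$ is the matrix of a weighting of $Q'$, and every such matrix arises in this way. Put
$$\Lambda=\{u:P^{\mathsf T}M(u)\mathbf1=0\}.$$
By Step 1 and scaling, $\ker P^{\mathsf T}M(u)P=\langle\mathbf1\rangle$ for all $u$ in a nonempty Zariski-open subset of $\Lambda$.

*Step 2: $M(u)\mathbf1$ is not identically zero on $\Lambda$.* Suppose otherwise, so that $\Lambda\subseteq K(Q-S)$. Put $b=b(Q-S)$. Comparing codimensions gives $|V|-|S|-b\le|V|-2|S|$. Thus $b\ge|S|=|R|-1$.

Every component of $Q-S$ meets $R$. We claim that a bipartite component meeting $R$ in just one vertex $a$ is an isolated vertex. Otherwise, let its sides be $X\ni a$ and $Y\ne\emptyset$. Applying (C2) to $Y$ gives $|X|>|Y|$. Applying it to the nonempty set $X\setminus\{a\}$ gives $|Y|\ge|X|$, a contradiction.

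Let $R_0\subseteq R$ be the set of isolated vertices of $Q-S$. Since $N(R_0)\subseteq S$, (C2) gives $|R_0|\le|S|-1=|R|-2$. Every other bipartite component contains at least two vertices of $R$. Therefore
$$|R|\ \ge\ |R_0|+2(b-|R_0|)\ \ge\ 2(|R|-1)-(|R|-2)=|R|.$$
Equality holds throughout. So $|R_0|=|S|-1$, and $Q-S$ consists of $R_0$ and one bipartite component that meets $R$ in exactly two vertices $a,a'$.

Let the sides of this component be $X\ni a$ and $Y$. If $a'\in X$, then $Q$ is bipartite with sides $X\cup R_0$ and $Y\cup S$, which is impossible. So $a'\in Y$. We have $N(X\setminus\{a\})\subseteq Y$ and $N(Y\setminus\{a'\})\subseteq X$, so (C2) gives $|X|=|Y|$. Now the pairs
$$(S,R_0),\qquad(\{a\},\emptyset),\qquad(Y,X\setminus\{a\})$$
exhibit $Q$ as an inflated triangle, a contradiction.

We may therefore fix $u\in\Lambda$ such that $\ker P^{\mathsf T}M(u)P=\langle\mathbf1\rangle$ and $\rho=M(u)\mathbf1\ne0$. The vector $\rho$ belongs to the $|S|$-dimensional space $L$ of vectors supported on $R$ with sum zero.

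*Step 3: extending $u$ to $Q$.* For $s\in S$, let $L_s\subseteq L$ consist of the vectors supported on $N(s)$. Given a nonempty $J\subseteq S$, split it into parts $J_i$ according to the components of the graph formed by the edges at $J$. Then
$$\dim\sum_{s\in J}L_s=\sum_i\bigl(|N(J_i)|-1\bigr).$$
This is at least $|J|$ by (C2). If $J\ne S$, it is at least $|J|+1$ by the minimality of $S$.

By Rado's theorem, the family $(L_s)_{s\in S}$ has independent representatives. So does each family obtained by replacing one $L_s$ with $\langle\rho\rangle$. Hence a generic choice of $c_s\in L_s$ is a basis of $L$ in which every coordinate of $\rho$ is nonzero. Rescale the $c_s$ so that $\sum_sc_s=-\rho$.

Extend $u$ to a weighting $w$ of $Q$ such that column $s$ of $M(w)$ is $c_s$ for each $s\in S$. Then $M(w)\mathbf1=0$.

Suppose $M(w)y=0$. The equations at $S$ show that $y$ is constant on $R$, so $y|_{V\setminus S}=Py'$ for some $y'$. The other equations read
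$$M(u)Py'+\sum_{s\in S}y_sc_s=0.$$
Since $P^{\mathsf T}c_s=0$, multiplying by $P^{\mathsf T}$ shows that $y'$ is constant. After subtracting a multiple of $\mathbf1$ from $y$, we have $y'=0$. The independence of the $c_s$ then gives $y=0$. So $w$ is a nut weighting. ∎

## 4. Building blocks

We need regular graphs whose nontrivial eigenvalues avoid any given finite set.

**Lemma 5.** Fix $d$ and a number $\theta\ne d$. For all but finitely many primes $\ell$, no $d$-regular graph with a vertex-transitive $\ell$-group of automorphisms has $\theta$ as an eigenvalue.

*Proof.* Consider such a graph over $\overline{\mathbb F}_\ell$. Each eigenspace of its adjacency matrix is a nonzero module for the $\ell$-group, so it contains a nonzero fixed vector. That vector is constant by transitivity, so the eigenvalue is $d$. Thus the characteristic polynomial is congruent modulo $\ell$ to a power of $t-d$.

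If $\theta$ is an eigenvalue, its minimal polynomial $\mu\in\mathbb Z[t]$ is a monic factor of the characteristic polynomial. Hence $\ell$ divides the fixed nonzero integer $\mu(d)$. ∎

In any graph, call two distinct edges $ab,bc$ *related* if $a$ and $c$ have at least three common neighbours. The classes of the equivalence relation that this generates are called *clusters*. Automorphisms permute the clusters. We write $D\times K_2$ for the bipartite double cover of $D$.

**Lemma 6.** Let $d$ be a positive multiple of $16$ and let $\ell\ge5$ be prime. There are connected $d$-regular simple graphs $D=D(d,\ell)$ and $D^*=D^*(d,\ell)$ with the following properties.

(i) Each has a vertex-transitive $\ell$-group of automorphisms.

(ii) In each of them, and in their bipartite double covers, every cluster covers at least $\ell$ vertices.

(iii) $D$ is arc-transitive.

(iv) $D^*$ has an orientation whose automorphism group is transitive on the oriented edges. No automorphism of the undirected graph $D^*$ or $D^*\times K_2$ reverses an edge.

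The graph $D^*$ is modelled on the half-arc-transitive graphs of Bouwer [6] and Xu [7].

*Proof.* For $j\ge2$, let $U=(\mathbb Z/\ell^2\mathbb Z)^{j+1}$, with standard generators $\varepsilon_1,\dots,\varepsilon_{j+1}$. Put
$$H=\{\pm\varepsilon_s\pm\varepsilon_{j+1}:1\le s\le j\}.$$
Then $|H|=4j$, $H=-H$, and $2H$ generates $U$. Let $\Sigma$ be the group generated by the sign changes of coordinates and the permutations of the first $j$ coordinates. It is transitive on $H$.

Let $D$ be the Cayley graph $\operatorname{Cay}(U,H)$ with $j=d/4$. Translations and $\Sigma$ give (i) and (iii).

For $h\in H$, let $\bar h$ be $h$ with its first $j$ coordinates negated. Two vertices differing by $h+\bar h=\pm2\varepsilon_{j+1}$ have at least $2j\ge4$ common neighbours. So a walk with steps $h,\bar h,h,\bar h,\dots$ stays in one cluster, and it visits at least $\ell$ vertices. The same holds for its lifts to the double cover. This proves (ii) for $\operatorname{Cay}(U,H)$, for every $j\geq 2$.

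Now take $j=d/8$ and $\alpha=1+\ell$. Modulo $\ell^2$, the element $\alpha$ has order $\ell$ and inverse $1-\ell$. For $m\in\{\ell,2\ell\}$, define a graph $Y_m$ on $\mathbb Z_m\times U$ by the oriented edges
$$(i,x)\to(i+1,x+\alpha^ih),\qquad h\in H.$$
It is connected and $d$-regular. Let $D^*=Y_\ell$. By the Chinese remainder theorem, $D^*\times K_2\cong Y_{2\ell}$.

The translations of $U$ and the map $(i,x)\mapsto(i+1,\alpha x)$ generate a vertex-transitive $\ell$-group of automorphisms of $Y_\ell$. Together with $\Sigma$, they act transitively on its oriented edges. The edges between two consecutive levels of $Y_m$ form a copy of $\operatorname{Cay}(U,H)\times K_2$, which gives (ii).

It remains to show that every automorphism of $Y_m$ preserves the orientation. Fix a vertex $y=(i,x)$. Its out-neighbours given by $h$ and $h'\ne\pm h$ have the further common neighbour $(i,x+\alpha^i(h+h'))$. The analogous statement holds for in-neighbours.

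On the other hand, a common neighbour of an out-neighbour and an in-neighbour of $y$ lies on level $i$, because $m\ge5$. It therefore has the form
$$(i,x+\alpha^ia)=(i,x+\alpha^{i-1}b),\qquad a,b\in H+H.$$
The coordinates of $a$ and $b$ are represented by integers in $[-2,2]$. Since $2\ell+4<\ell^2$, the congruence $(1+\ell)a\equiv b$ is an equality of integer vectors, and it forces $a=b=0$. So the only such common neighbour is $y$.

Consequently the relation of having a common neighbour other than $y$ splits the neighbours of $y$ into exactly two connected classes, namely the out-neighbours and the in-neighbours. At each vertex, an automorphism therefore preserves all orientations or reverses them all. By connectivity it behaves in the same way at every vertex.

Let $T^+$ be the graph joining the pairs of vertices with exactly one common out-neighbour, and define $T^-$ similarly using in-neighbours. An orientation-reversing automorphism would interchange $T^+$ and $T^-$. An element of $U$ has a unique expression as an ordered sum of two elements of $H$ exactly when it lies in $2H$. So both graphs have all their edges within levels, and on level $i$ the edge differences are $2\alpha^iH$ for $T^+$ and $2\alpha^{i-1}H$ for $T^-$.

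Since $\alpha^{-1}h=(\ell-1)(-h)$, the ends of every $T^-$-edge are joined by a $T^+$-walk of length $\ell-1$. But $\alpha h=(\ell+1)h$ is not a sum of $\ell-1$ elements of $H$, as the last coordinate shows. So the ends of a $T^+$-edge are never joined by a $T^-$-walk of that length. Hence no automorphism interchanges $T^+$ and $T^-$. ∎

## 5. Lifting a weighting to a nut graph

Our construction gives each edge of $Q$ its own coordinate. Graph products have been used to control edge and arc orbits in [2, 3, 8].

**Proposition 7.** Let $Q$ have at least one edge and a liftable weighting $w$. Then there are infinitely many nut graphs $G$ with $G/\operatorname{Aut}G\cong Q$. If $M(|w|)$ has constant row sums, they can be chosen regular.

*Proof.* Label the edges of $Q$ as $1,\dots,k$. Multiply $w$ by a positive integer so that every $d_e=|w_e|$ is a multiple of $16$. Let $\sigma_e$ be the sign of $w_e$. Let $Z$ be the group $\{1\}$ if $w$ is positive, and $\{1,-1\}$ otherwise.

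For primes $\ell_e\geq 5$ to be chosen below, let $D_e=D^*(d_e,\ell_e)$ if $e$ is a loop, and $D_e=D(d_e,\ell_e)$ otherwise. Write $X_e$ for its vertex set.

Define $G$ on $V\times Z\times\prod_eX_e$ as follows. For each edge $e$ of $Q$, with possibly equal ends $u,v$, join
$$(u,z,x)\quad\text{to}\quad(v,\sigma_ez,x')$$
whenever $x_ex'_e$ is an edge of $D_e$ and $x,x'$ agree in all other coordinates. Give these edges *colour* $e$.

The graph $G$ is simple. The degree of $(v,z,x)$ is the sum of row $v$ of $M(|w|)$, which gives the assertion about regularity. The edges of colour $e$ form vertex-disjoint copies of $D_e$ or of $D_e\times K_2$.

*The kernel.* Let $\psi$ be a character of $Z$, and for each $e$ let $g_e$ be an eigenvector of $D_e$ with eigenvalue $\lambda_e$. The functions
$$(v,z,x)\longmapsto y_v\,\psi(z)\prod_eg_e(x_e),\qquad y\in\mathbb R^V,$$
form an invariant subspace, on which the adjacency matrix of $G$ acts as $M\bigl((\psi(\sigma_e)\lambda_e)_e\bigr)$. As $\psi$ varies and the $g_e$ run through eigenbases, these subspaces decompose $\mathbb R^{V(G)}$.

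Write $F_\psi(\lambda_1,\dots,\lambda_k)$ for the determinant of this block, regarded as a polynomial. At $(d_1,\dots,d_k)$, exactly one character gives the block $M(w)$. The other character, if there is one, gives the nonsingular block $M(|w|)$.

We choose the primes in order so that the following holds for each $i$:

$(*_i)$ For every $\psi$, we have $F_\psi(\lambda_1,\dots,\lambda_i,d_{i+1},\dots,d_k)\ne0$ whenever $\lambda_1,\dots,\lambda_i$ are eigenvalues of $D_1,\dots,D_i$ respectively and $(\lambda_1,\dots,\lambda_i)\ne(d_1,\dots,d_i)$.

The statement $(*_0)$ is vacuous. Assume $(*_{i-1})$, and consider the finitely many polynomials
$$q(t)=F_\psi(\lambda_1,\dots,\lambda_{i-1},t,d_{i+1},\dots,d_k)$$
obtained from eigenvalues of $D_1,\dots,D_{i-1}$. If $(\lambda_1,\dots,\lambda_{i-1})\neq(d_1,\dots,d_{i-1})$, then $q(d_i)\ne0$ by $(*_{i-1})$. Otherwise $q(d_i)\neq0$ or, by Lemma 1(ii), $q'(d_i)\ne0$. So none of these polynomials is zero.

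By Lemmas 5 and 6(i), for all sufficiently large $\ell_i$, none of their roots other than $d_i$ is an eigenvalue of $D_i$. This gives $(*_i)$. We also require
$$\ell_i>2|X_e|\qquad\text{for all }e<i. \tag{3}$$

Each $D_e$ is connected, so $d_e$ is a simple eigenvalue of $D_e$ with a constant eigenvector. By $(*_k)$, the only singular block is a single copy of $M(w)$. Thus the kernel of $G$ is spanned by a function $y_v\psi(z)$ with $y$ nowhere zero, and $G$ is a nut graph. Since $\ell_1$ can be arbitrarily large, we obtain infinitely many such graphs.

*The orbits.* The group $Z\times\prod_e\operatorname{Aut}D_e$ acts on $G$. By Lemma 6 it is transitive on each fibre $\{v\}\times Z\times\prod_eX_e$ and on the edges of each colour. If $e$ is a semi-edge, it is also transitive on the arcs of colour $e$. We must show that $\operatorname{Aut}G$ makes no further identifications.

Suppose that edges $ab,bc$ have different colours $e,e'$. Then the $x$-parts of $a$ and $c$ differ exactly in coordinates $e$ and $e'$. Every path of length two from $a$ to $c$ uses these two colours, and their order determines the path. So $a$ and $c$ have at most two common neighbours. It follows that every cluster of $G$ is monochromatic.

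A cluster of colour $e$ covers at least $\ell_e$ vertices by Lemma 6(ii). It covers at most $2|X_e|$ vertices, because it is connected. By (3), the number of vertices it covers determines $e$. Hence every automorphism of $G$ preserves every colour.

Distinct vertices of $Q$ have distinct sets of incident edges. Otherwise $Q$, being connected, would consist of two vertices and links between them, contrary to (C2) and Proposition 4. So every automorphism preserves every fibre.

Finally, let $e$ be a loop. An automorphism reversing an edge of colour $e$ would induce an automorphism of $D_e$ or $D_e\times K_2$ that reverses an edge. This contradicts Lemma 6(iv). Therefore $G/\operatorname{Aut}G\cong Q$. ∎

## 6. Proofs of the main theorems

**Proof of Theorem A.** Clearly (a) implies (b).

Assume (b). Then $E\ne\emptyset$, and Lemma 2 gives a nowhere-zero nut weighting. If $|V|=1$, its weights sum to zero, so $|E|\ge2$. If $|V|\ge2$, Proposition 4 gives (C1)–(C3). This proves (c).

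Assume (c). Then $Q$ has a nonzero nut weighting. For $|V|=1$, take nonzero weights with sum zero. For $|V|\ge2$, use Proposition 4. Lemma 3 and Proposition 7 now give (a). ∎

**Proof of Theorem B.** Let $Q=G/\operatorname{Aut}G$. It is connected and non-bipartite by Theorem A. Take $w\in K(Q)$ as in Lemma 2.

Suppose $o_v\ge2$. Merge the edges of $Q$ that have the same end set, adding their weights. The resulting pregraph $Q_0$ has $\tau$ edges. The merged weighting is nonzero, because $M(w)$ has rank $o_v-1\ge1$. Lemma 1(i) gives
$$\tau-o_v=\dim K(Q_0)\ge1.$$

Now let $o_v$ be arbitrary and suppose $o_e=o_v+1$. Then $K(Q)=\langle w\rangle$. Since $w$ is nowhere zero, every vertex is incident with at least two edges. A connected pregraph with this property and $|E|=|V|+1$ is a theta graph, or consists of two cycles sharing one vertex or joined by a path. Alternating weights $\pm1$ on an even cycle would give a nonzero element of $K(Q)$ with a zero entry. So $Q$ has no even cycle. Every theta graph contains an even cycle, so $Q$ is a barbell.

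Conversely, let $Q$ be any barbell. Then $|E|=|V|+1$, so $K(Q)=\langle w\rangle$ for some $w\ne0$. Deleting any edge $e$ leaves no bipartite component, so $K(Q-e)=0$ by Lemma 1(i). Thus $w$ is nowhere zero.

Suppose $M(w)y=0$. At a vertex incident with two links and no other edge, the two weights are opposite, so $y$ takes equal values at the two neighbours. It follows that $y$ is constant on each of the two odd cycles. Subtract a constant so that $y$ vanishes on the first cycle. The equations along the connecting path then force $y=0$. So $w$ is a nut weighting, and Lemma 3 and Proposition 7 realise $Q$ by infinitely many nut graphs. ∎

**Proof of Theorem C.** Let $s$ be the number of semi-edges in the quotient. A semi-edge accounts for one arc orbit and every other edge accounts for two, so $a=2k-s$. A connected quotient has at least $r-1$ links, so $0\le s\le k-r+1$. Together with $k\ge r+1$, which follows from Theorems A and B, this proves necessity.

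Conversely, suppose the inequalities hold, and put $s=2k-a$. Take a path $v_1\dots v_r$ whose links have weight $1$. Add $k-r+1\ge2$ further edges, of which $s$ are semi-edges and the rest are loops. Put one of them at $v_1$ with weight $1$. Put the others at $v_r$, each with weight $(-1)^r/(k-r)$. Every row of $M(|w|)$ has sum $2$.

If $r=1$, then $M(w)=(0)$ and $M(|w|)=(2)$, so $w$ is liftable. If $r\ge2$, the first $r-1$ equations of $M(w)y=0$, or of $M(|w|)y=0$, say exactly that $y$ is a multiple of
$$(1,-1,-1,1,1,-1,-1,\dots).$$
This vector satisfies $y_{r-1}+(-1)^ry_r=0$, which is the last equation for $M(w)$. So $w$ is a nut weighting. For even $r$ it is positive. For odd $r$, this vector fails the last equation $y_{r-1}+y_r=0$ for $M(|w|)$, so $M(|w|)$ is nonsingular.

Thus $w$ is liftable in all cases, and Proposition 7 gives infinitely many regular nut graphs with $(o_v,o_e,o_a)=(r,k,a)$.

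Finally, the inequalities imply $a\ge2r$. Conversely, if $a\ge2r$, they hold with $k=a-r+1$. ∎
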